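\documentclass[12pt]{article}

\newenvironment{pf}{\noindent\textbf{Proof.}~}{\hfill{$\Box$}\medskip}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{booktabs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{ex}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf1}

\title{Optimal single-track Gray codes of composite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi and Dai proved that, for an odd prime $p$, the longest binary
single-track Gray code of length $2p$ has period $2^{2p}-4$. We extend
this theorem in three ways. For every even length we determine the
maximum period of a code with evenly spaced heads. For every odd prime
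power $n=p^a$ we show that the maximum over all codes is $2^n-2^{n/p}$.
Finally, using unevenly spaced heads, we construct codes of length $kp$
and period $2^{kp}-2^k$ under a divisibility condition, provided that
$p\ge7$, $k<p$, and $k$ is neither a power of two nor twice a prime.
These codes are optimal when $2^{k-1}<kp$. In particular, the maximum
period is determined at length $2m$ for infinitely many odd
composite~$m$.
\end{abstract}

\medskip
\noindent
{\bf Math Sc. Classification (2020):} 05C45, 05B45, 94A55.

\section{Introduction}\label{sec:introduction}

A cyclic list of distinct binary words of length $n$ is a
\emph{single-track Gray code} (STGC) if every word differs from the next
in one bit and the $n$ coordinate sequences are cyclic shifts of one
another. Hiltgen, Paterson and Brandestini~\cite{HPB} introduced these
codes for rotary encoders in which $n$ heads read one circular track.
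The number of words, called the period, is the resolution of the
encoder. The basic problem is to find the largest possible period
$P(n)$; see~\cite[Section~3.12]{Mutze} for a survey.

The period is always a multiple of $2n$~\cite{HPB}. Etzion and
Paterson~\cite{EP} built codes from orderings of necklaces and of
self-dual necklaces. For $n=2^a\ge8$ they reached the period $2^n-2n$,
which Schwartz and Etzion~\cite{SE} proved optimal. Schwartz and Etzion
also showed how codes with evenly spaced heads arise from these two
kinds of necklaces. They gave a recursion that is asymptotically optimal
if suitable seed codes exist. For odd primes $p$, Dzoba~\cite{Dzoba}
derived $P(p)=2^p-2$ from a conjecture of Degni and Drisko and verified
it for $p\le47$. Shi and Dai~\cite{SD} then proved that
$P(2p)=2^{2p}-4$, and asked for $P(2m)$ when $m$ is odd and composite.

We obtain three results. Put
\begin{equation}\label{eq:W}
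 W(n)=\sum_{d\mid n,\ d\text{ odd}}\mu(d)2^{n/d},\qquad
 W^*(n)=\begin{cases}W(n)&\text{if $n$ is squarefree},\\
 W(n)-2n&\text{otherwise}.\end{cases}
\end{equation}
First, for every even $n$, the largest period of an STGC with evenly
spaced heads is exactly $W^*(n)$ (Theorem~\ref{thm:even}). The case
$n=2p$ gives the theorem of Shi and Dai, and in general we get
$P(n)\ge2^n-O(2^{n/3})$ for even $n$. The term $-2n$ shows that the
self-dual construction cannot use all full-order self-dual necklaces at
the lengths $4p,8p,\ldots$, a possibility raised in~\cite{E}.

Second, we prove an upper bound for arbitrary head positions and attain
it at every odd prime power (Theorem~\ref{thm:primepower}):
\[
 P(p^a)=2^{p^a}-2^{p^{a-1}}.
\]
With~\cite{EP,SE}, this settles all prime power lengths.

These results might suggest that evenly spaced heads are always best.
Our third result shows that they are not. Theorem~\ref{thm:main} gives
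codes of length $kp$ and period $2^{kp}-2^k$. For $p\ge7$ and odd
$k<p$, they exist whenever this period is a multiple of $2kp$. For
example, for primes $p$,
\[
 P(3p)=2^{3p}-8\quad(p\ge7),\qquad
 P(18p)=2^{18p}-2^{18}\quad(p>7281).
\]
At these lengths every code with evenly spaced heads omits at least
$2^{n/3}$ words, whereas ours omit a constant number. The second formula
answers the question of Shi and Dai for $m=9p$. We do not determine
$P(n)$ for every $n$.

The first result develops the method of~\cite{SD}, from which we take
the use of Fink's theorem to join cycles and the use of two alignments
to correct the closing shift. The other constructions place a code in a
graph that maps to the hypercube and can have symmetries that the
hypercube lacks, and then pass to Cartesian powers of this graph.

Section~\ref{sec:preliminaries} collects the tools, and
Section~\ref{sec:bounds} proves the upper bounds.
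Section~\ref{sec:even} treats even lengths. Section~\ref{sec:lifted}
develops the power construction, which Section~\ref{sec:optimal}
applies. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:preliminaries}

The hypercube $Q_n$ has vertex set $\F_2^n$, with coordinates numbered
from $0$. We write $e_i$ for the unit vectors and $\one$ for the all-one
word. A word is \emph{even} or \emph{odd} according to its weight, and
$\Z_P=\Z/P\Z$.

\subsection{Single-track Gray codes}

\begin{defi}\normalfont
An \emph{STGC} of length $n$ and period $P$ is a cycle
$(C_i)_{i\in\Z_P}$ in $Q_n$ for which there are \emph{head positions}
$h_j\in\Z_P$ with $(C_i)_j=(C_{i+h_j})_0$ for all $i$ and $j$. The heads
are \emph{evenly spaced} if, after a reordering of the coordinates, one
can take $h_j=jh$ for some $h$.
\end{defi}

The head positions are distinct, since two coordinates never change at
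the same step.

\begin{prop}[{\cite[Lemma~2]{HPB}}]\label{prop:div}
The period of an STGC of length $n$ is a multiple of $2n$.
\end{prop}

\subsection{The complemented cycling register}

Let $R$ be the left rotation of $\F_2^n$, and let
\[
 T(x_0,\ldots,x_{n-1})=(x_1,\ldots,x_{n-1},1-x_0).
\]
The automorphism $T$ of $Q_n$ has order $2n$ and reverses parity. Its
orbits of size $2n$ are called \emph{full}. Since $T^n$ is
complementation, every stabilizer in $\langle T\rangle$ has odd order.
The subgroup of odd order $d$ fixes $2^{n/d}$ words. By M\"obius
inversion, the full orbits contain $W(n)$ words.

Let $n$ be even, let $2^a$ be the largest power of two dividing $n$, and
let $m$ be the product of the odd primes dividing $n$. The exponent of
$2$ in $W(n)$ is $n/m$, a multiple of $2^a$. It equals $a+1$ exactly
when $n=2m$. Hence
\begin{equation}\label{eq:odd}
 \text{$W^*(n)$ is the largest odd multiple of $2n$ not exceeding $W(n)$.}
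\end{equation}

\subsection{Tilings of cyclic groups}

We write $A\oplus B=\Z_P$ if every element of $\Z_P$ is uniquely the sum
of an element of $A$ and an element of $B$.

\begin{lem}[{\cite[Theorem~1]{Tijdeman}; \cite[Lemmas~2.1 and~2.2]{CM}}]
\label{lem:tiling}
Let $A\oplus B=\Z_P$.
\begin{enumerate}
\item[(a)] If $\gcd(u,P)=1$, then $uA\oplus B=\Z_P$.
\item[(b)] If $p$ is prime and $p^a$ divides $|A|$, then there are at
least $a$ exponents $j\ge1$ with $p^j\mid P$ for which the cyclotomic
polynomial $\Phi_{p^j}(z)$ divides $\sum_{x\in A}z^x$.
\end{enumerate}
\end{lem}

The divisibility in (b) means that the number of elements of $A$
congruent to $c$ modulo $p^j$ depends only on $c$ modulo $p^{j-1}$.

\subsection{Hamilton cycles in the hypercube}

\begin{thm}[Fink~\cite{Fink}]\label{thm:fink}
For $j\ge2$ and any partition of the vertices of $Q_j$ into pairs, some
perfect matching of $Q_j$ forms a single cycle together with these
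pairs.
\end{thm}

We also use Havel's theorem~\cite{Havel} that any two vertices of
opposite parity in $Q_j$ are the ends of a Hamilton path. A \emph{facet}
of $Q_j$ is a subcube obtained by fixing one coordinate. If $xy$ and
$x'y'$ are opposite sides of a $4$-cycle, a \emph{switch} replaces them
by the other two sides. This standard operation joins two disjoint
cycles into one, or inserts a cycle into a disjoint path without
changing the ends of the path.

\begin{lem}\label{lem:cube}
Let $j\ge2$.
\begin{enumerate}
\item[(a)] If $xx'$ is an edge of $Q_j$ and $y\ne x'$ has the parity of
$x'$, then $Q_j$ has a Hamilton path $x,x',\ldots,y$.
\item[(b)] Any two edges of $Q_j$ lie on a common Hamilton cycle.
\end{enumerate}
\end{lem}

\begin{pf}
(a) Since $x'$ and $y$ differ in at least two coordinates, some facet
contains $x$ and $x'$ but not $y$. Traverse it starting with $x,x'$,
cross to the opposite facet, and apply Havel's theorem there.

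(b) This is clear for $j=2$. For $j\ge3$, project along a direction used
by neither edge and apply induction. Place the resulting cycle in both
facets and switch at a third edge.
\end{pf}

\begin{lem}\label{lem:tree}
Let disjoint copies of $Q_j$, $j\ge2$, in some graph be the nodes of a
rooted tree. Suppose that each tree edge is given by an isomorphism
between facets of its two cubes that moves every vertex to a neighbour,
and that no facet is used twice. Then there is a cycle whose vertex set
is the union of the cubes, and on which we can \emph{reserve} distinct
edges, one in each unused facet. If $j\ge3$, the cycle can be made to
contain a prescribed edge of the root as an unreserved edge.
\end{lem}

\begin{pf}
A Hamilton cycle of $Q_j$ has at least $2^{j-2}\ge j-1$ edges in each
facet, because each vertex of the facet has only one neighbour outside
it. Each edge lies in $j-1$ facets. By Hall's theorem, we can mark $2j$
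distinct edges of the cycle, one in each facet.

The stabilizer of a facet is transitive on its edges. Working outwards
from the root, we can therefore place a marked cycle in every cube so
that the marked edges of matched facets correspond. Switch at all these
pairs and reserve the other marked edges. If $j\ge3$, then $2^j>2j$, so
the cycle of the root has an unmarked edge. By symmetry this can be any
prescribed edge.
\end{pf}

\section{Bounds on the period}\label{sec:bounds}

\subsection{Evenly spaced heads}

The reduction to $R$ and $T$ in the next proof is due to Schwartz and
Etzion~\cite{SE}.

\begin{prop}\label{prop:evenbound}
An STGC of length $n\ge2$ with evenly spaced heads has period at most
$W(n)$, and at most $W^*(n)$ if $n$ is even.
\end{prop}

\begin{pf}
Put $s_i=(C_i)_0$, and let $\delta_i\in\{0,1\}$ indicate whether
$s_{i+1}\ne s_i$. Then $\sum_{j<n}\delta_{i+jh}=1$ for all $i$, so
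$\delta_{i+nh}=\delta_i$ and $s_{i+nh}+s_i$ is constant modulo $2$.
Thus $C_{i+h}=UC_i$ for all $i$, where $U=R$ or $U=T$. Every codeword
has a $U$-orbit of size $e=P/\gcd(h,P)$, and $e\ge n$ because the heads
are distinct.

If $U=R$, then $P\le\sum_{d\mid n}\mu(d)2^{n/d}$. This sum is $W(n)$ for
odd $n$. For even $n$ it is $W(n)-W(n/2)<W(n)$, and
Proposition~\ref{prop:div} gives $P\le W(n)-2n$.

If $U=T$, then $e=2n$, so $P\le W(n)$. Since $T$ reverses parity, $h$ is
odd. Hence $P/2n=\gcd(h,P)$ is odd, and \eqref{eq:odd} applies when $n$
is even.
\end{pf}

\subsection{Arbitrary heads}

The heads of any STGC tile $\Z_P$. The first step below is a case of the
splitting lemma of \L aba and Londner~\cite[Lemma~4.3]{LL}.

\begin{prop}\label{prop:upper}
If $p$ is an odd prime and $p^a\mid n$ with $a\ge1$, then
$P(n)\le2^n-2^{p^{a-1}}$.
\end{prop}

\begin{pf}
Let $H$ be the set of head positions of a code of period $P$, and let
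$\Lambda=\{i:(C_i)_0\ne(C_{i+1})_0\}$. At step $i$, the coordinate with
head $h$ changes exactly when $i+h\in\Lambda$. Thus
$(-H)\oplus\Lambda=\Z_P$. Let $p^e$ be the largest power of $p$ dividing
$P$, and put $\tau=P/p$.

Let $h$ and $h'$ be the heads that change at steps $i$ and $i+\tau$. We
claim that $h\equiv h'\pmod{p^{e-1}}$. Otherwise $h'-h=p^vg$ with
$v<e-1$ and $p\nmid g$. Choose $y$ with $yg\equiv1\pmod p$, and put
$u=1+yP/p^{v+1}$. Then $\gcd(u,P)=1$ and $u(h'-h)=h'-h+\tau$ in $\Z_P$.
Hence
\[
 (i+h)-uh=(i+\tau+h')-uh',
\]
which contradicts $(-uH)\oplus\Lambda=\Z_P$. This proves the claim.

Let $H$ meet $c$ residue classes modulo $p^{e-1}$. By
Lemma~\ref{lem:tiling}(b), for at least $a-1$ exponents $j\le e-1$ it
meets $p$ times as many classes modulo $p^j$ as modulo $p^{j-1}$. So
$c\ge p^{a-1}$.

Let $\sigma:\F_2^n\to\F_2^c$ add up the coordinates in each class. By
the claim, $\sigma(C_{i+\tau})-\sigma(C_i)$ is independent of $i$. It
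vanishes, since $p\tau=0$ and $p$ is odd. Therefore the number of
codewords in each fibre of $\sigma$ is a multiple of $p$. Each of the
$2^c$ fibres has $2^{n-c}$ elements, so it contains a word outside the
code.
\end{pf}

\section{Codes of even length}\label{sec:even}

Let $n=2b$. Write a word as $(u,v)$, where $u$ and $v$ list its
coordinates of even and odd index. If $t$ denotes the complemented
cycling register on $\F_2^b$, then
\[
 T(u,v)=(v,tu),\qquad T^2(u,v)=(tu,tv).
\]
Let $[v]$ be the $t$-orbit of $v$, and let $G_v$ be its stabilizer in
$\langle t\rangle$. The $T$-orbit of $(u,v)$ is full exactly when
$G_u\cap G_v=1$. The linear part of a nontrivial element of $G_v$ is a
nontrivial rotation of odd order. Translation by $v$ turns the action of
$G_v$ into the action of these rotations.

\subsection{Words with nontrivial stabilizer}

At length $2p$ there is only one orbit $[v]$ with $G_v\ne1$. In general
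there are many, and the next two lemmas deal with them.

\begin{lem}\label{lem:isolated}
If $G_u\ne1$, then every neighbour of $u$ has trivial stabilizer. If
also $b\ge4$, then $u$ has no neighbour in $[0]$.
\end{lem}

\begin{pf}
Let $1\ne g\in G_u$, and suppose that $g'\ne1$ fixes a neighbour of $u$.
Then $u$ and $g'u$ are at distance two, and $g$ fixes both. So a
nontrivial rotation of odd order fixes a word of weight two, which is
impossible.

For the second statement we may assume that $u$ is adjacent to $0$. Then
$g0$ has weight two for every nontrivial $g\in G_u$. This gives
$G_u=\{1,t^2,t^{-2}\}$, and so $b=3$.
\end{pf}

A nonconstant cyclic word splits uniquely into \emph{blocks} $1^i0^j$
with $i,j\ge1$. This decomposition comes from the work of Griggs,
Killian and Savage~\cite{GKS} on symmetric chains of necklaces.

\begin{lem}\label{lem:matching}
Let a cyclic group $G=\langle g\rangle$ of odd order $d$ permute the
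coordinates of $Q_b$ freely, where $b\ge1$. Then the words with trivial
stabilizer have a $G$-invariant perfect matching. If $d>1$, it can be
chosen to contain an edge $\{e_i,e_i+ge_i\}$.
\end{lem}

\begin{pf}
We use induction on $b$. The case $d=1$ is clear, so let $d>1$. We cover
the words in question by disjoint subcubes that are permuted by $G$ and
have dimensions between $1$ and $b-1$.

If $b>d$, let one orbit of coordinates vary and fix the others. If
$b=d$, number the coordinates so that $ge_i=e_{i+1}$. Pair the blocks
$1^{2i-1}0^{s-2i+1}$ and $1^{2i}0^{s-2i}$ of each odd length $s$.
Exchanging blocks with their partners divides the nonconstant words into
subcubes. Their dimensions lie between $1$ and $d/3$, because $d$ is
odd.

The stabilizer of a subcube permutes its varying coordinates freely and
contains the stabilizer of each of its words. Apply induction to one
subcube in each orbit, and transport the matchings by $G$. For $b=d$,
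the required edge is itself one of the subcubes. For $b>d$, induction
provides it in the subcube containing $0$.
\end{pf}

\subsection{The maximum period with evenly spaced heads}

\begin{thm}\label{thm:even}
For every even $n$, the largest period of an STGC of length $n$ with
evenly spaced heads is $W^*(n)$.
\end{thm}

\begin{pf}
The upper bound is Proposition~\ref{prop:evenbound}. For $n=2,4$ the
$T$-orbit of zero attains it, so let $b\ge3$. Let $\Omega$ be the union
of the full $T$-orbits, with the orbit of zero removed if $n$ is not
squarefree. In the latter case $b\ge4$. We have $|\Omega|=W^*(n)=2nr$,
and $r$ is odd by \eqref{eq:odd}.

Put $\Omega_v=\{u:(u,v)\in\Omega\}$. Call $v$ \emph{ordinary} if $G_v=1$
and, when $n$ is not squarefree, $v\notin[0]$. For ordinary $v$ we have
$\Omega_v=\F_2^b$.

\emph{Local matchings.} For one $v$ in each $t$-orbit, choose a
$G_v$-invariant perfect matching $M_v$ of $\Omega_v$.
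Lemma~\ref{lem:matching} provides it, except on the orbit $[0]$ when $n$
is not squarefree. There $\Omega_0=\F_2^b\setminus\{0,e_0\}$. Take all
edges of $\Omega_0$ in direction $0$, and switch the two that contain
$\one$ and $\one+e_2$. The resulting matching $M_0$ has no edge with
both ends in $[0]$. The matchings $M_v$ extend to a $T^2$-invariant
perfect matching $M$ of $\Omega$ whose edges change the first component.

\emph{Joining the cycles.} The set $\Omega/\langle T^2\rangle$ has two
perfect matchings, one induced by $M$ and one by $T$. Their union is a
set of cycles, possibly of length two. The \emph{fibre} of $v$ is the
image of $\Omega_v\times\{v\}$. An ordinary fibre is a copy of $Q_b$.

Every cycle meets an ordinary fibre. Indeed, suppose that the words
represented on some cycle have no ordinary second component. They form a
$T$-invariant set, so they have no ordinary first component either.
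Applying Lemma~\ref{lem:isolated} to the edges of $M$, we find that $n$
is not squarefree and that all first components lie in $[0]$. Then so do
all second components, contrary to the choice of $M_0$.

Now treat the ordinary fibres one at a time, as in~\cite{SD}. Deleting
$M_v$ cuts the cycles through the fibre of $v$ into paths, whose ends
pair the vertices of $Q_b$. Theorem~\ref{thm:fink} gives a new $M_v$
that joins these paths into one cycle. At the end, every ordinary fibre
lies on a single cycle. Any two ordinary fibres lie on the same cycle,
because $T(v',v)=(v,tv')$. So only one cycle remains.

Let $M(x)$ be the partner of $x$. Define $\pi(x)=M(x)$ for even
$x\in\Omega$, and $\pi(x)=TM(T^{-1}x)$ for odd $x\in\Omega$. The
permutation $\pi$ moves every word to a neighbour and commutes with $T$.
As only one cycle remains, $\pi$ permutes the $r$ orbits of $T$
cyclically. Hence $\pi^r=T^\delta$ for some $\delta$, and $\delta$ is
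odd because $r$ is odd.

\emph{The closing shift.} Let $p$ be an odd prime dividing $n$, and
write $b=p^ac$ with $p\nmid c$. The word $v=0^c1^c0^c\cdots0^c$ has
stabilizer generated by $g=t^{2c}$. We may assume that $v$ was chosen to
represent its orbit. By Lemma~\ref{lem:matching}, we may also assume
that $M_v$ contains an edge $uu'$ such that $u$ is adjacent to
$g^{-1}u'$. The joining did not alter $M_v$.

If $p\mid\delta$, replace the edges $\{g^iu,g^iu'\}$ of $M_v$ by the
edges $\{g^iu,g^{i-1}u'\}$. This composes $\pi$ with $T^{\pm4c}$ on one
$T$-orbit, and so changes $\delta$ by $\pm4c$. The number $4c$ is
divisible by every prime factor of $2n$ except $p$. After treating all
$p$, we have $\gcd(\delta,2n)=1$.

Now $\pi$ is a single cycle on $\Omega$, and $T=\pi^h$ for some $h$. The
words $C_i=\pi^iC_0$ satisfy $(C_i)_j=(T^jC_i)_0=(C_{i+jh})_0$, as
required.
\end{pf}

\section{Lifted codes}\label{sec:lifted}

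A code built from necklaces must omit all words in short orbits. To
include such words, we let the symmetry act on an auxiliary graph.

\begin{defi}\normalfont
A \emph{lifted code} of length $b$ and type $(N,r)$, with $r$ even,
consists of the following data.
\begin{enumerate}
\item[(i)] A finite graph $X$, an automorphism $E$ with $E^N=1$, and a
graph homomorphism $w:X\to Q_b$. There are integers $h_j$ such that
$w(x)_j=w(E^{h_j}x)_0$ for all $x$ and $j$.
\item[(ii)] A cycle $C=(c_i)_{i\in\Z_q}$ in $X$, with $q=Nr$ and
$Ec_i=c_{i+r}$.
\item[(iii)] A nonempty $E$-invariant set $F$ of vertices outside $C$,
such that $w$ maps $C\cup F$ bijectively onto $\F_2^b$ and distinct
words of $w(F)$ are at distance at least three.
\end{enumerate}
\end{defi}

The words $w(c_i)$ then form an STGC of period $q=2^b-|F|$, with head
positions $rh_j$. By the parity of a vertex $x$ we mean that of $w(x)$.

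The power construction needs paths that connect $C$ to $F$. A set of
vertices of $X$ is \emph{complete} if every map $w\circ E^i$ sends it
bijectively onto $\F_2^b$. For instance, $C\cup F$ is complete.

\begin{defi}\normalfont
A \emph{schedule} is a map $\kappa:F\to\{5,\ldots,2^b\}$. An edge $xx'$
of $C$, with $x$ odd, is \emph{good} for $\kappa$ if there is a complete
path $x_1,\ldots,x_{2^b}$ with $x_1=x$, $x_2=x'$ and $x_{\kappa(f)}=f$
for all $f\in F$. Let $\varepsilon$ be the least proportion, over all
schedules, of edges of $C$ that are not good. The \emph{defect} of the
lifted code is $\eta=\varepsilon+|F|/q$.
\end{defi}

\subsection{Prime length}

\begin{lem}\label{lem:prime}
For every prime $p\ge5$ there is a lifted code of length $p$ with
$X=Q_p$, $w$ the identity, $N=p$, $F=\{0,\one\}$, and defect
$1/(2^{p-1}-1)$.
\end{lem}

\begin{pf}
We find a path that contains one word from each nonconstant rotation
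class and leads from a word $z$ to a neighbour of $R^{-3}z$. Its images
under the powers of $E=R^{-3}$ then form $C$. For $p=5$, take
\[
 10000,\ 11000,\ 11100,\ 11110,\ 11010,\ 10010.
\]

Let $p\ge7$. In a nonconstant cyclic word, group each block of odd
length with the blocks of even length that follow it. The possible
groups of length $s$, where $s\ge3$ is odd, form the set
\[
 Y_s=1\,\{00,10,11\}^{(s-3)/2}\,\{00,10\}.
\]
Indeed, these are the words that begin with $1$, end with $0$, and in
which every factor $01$ is preceded by an even number of symbols. For
each cyclic composition of $p$ into odd parts of size at least three,
choose a rotation $(s_1,\ldots,s_j)$ whose last part is largest. Since
$p$ is prime, the sets $Y_{s_1}\cdots Y_{s_j}$ together contain exactly
one word of each nonconstant rotation class. Each set is a grid, that
is, a product of paths. Call the edges that change the second-to-last
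bit \emph{rungs}.

The number $j$ is odd. If $j\ge3$, contracting the rungs leaves a grid
with at least two sides of size two, and this grid has a Hamilton cycle
of even length. Following it and crossing every rung gives a Hamilton
cycle of $Y_{s_1}\cdots Y_{s_j}$ that contains all rungs.

If $j=1$, contraction leaves the grid $\{0,1,2\}^{(p-3)/2}$. It has a
Hamilton path from $(0,\ldots,0)$ to $(1,1,0,\ldots,0)$. In dimension
two this is a spiral. To add a dimension, keep the path in layer $0$,
close its copies in layers $1$ and $2$ into a cycle, and switch.
Crossing all rungs, whose number is odd, gives a Hamilton path of $Y_p$
from $z=10^{p-3}10$ to $11010^{p-4}$. The last word is adjacent to
$01010^{p-4}=R^{-3}z$.

For $j\ge3$, let the \emph{parent} of a composition be obtained by
adding up its last three parts $\alpha,\beta,\gamma$. The new last part
is the unique largest, so the parent is one of our chosen rotations. Fix
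$y\in Y_{s_1}\cdots Y_{s_{j-3}}$. With $*$ marking the changing bit, the
rungs
\[
 y\,10^{\alpha-1}\,1^{\beta-1}0\,10^{\gamma-3}{*}0
 \quad\text{and}\quad
 y\,10^{\alpha-1}1^{\beta+1}0^{\gamma-3}{*}0
\]
lie in the grids of the composition and of its parent, respectively.
They are opposite sides of a $4$-cycle. All rungs chosen in one grid are
distinct, as their last groups show. Switching at all these pairs
inserts all the cycles into the path.

It remains to show that every edge $xx'$ of $C$ is good for one
schedule. Since neither end is $\one$, both vanish in some coordinate
$i$. By Lemma~\ref{lem:cube}(a), the facet where this coordinate is zero
has a Hamilton path $x,x',\ldots,0$. Continue to $e_i$ and traverse the
opposite facet by the reflected Gray code. The positions of $0$ and
$\one$ on this path do not depend on $xx'$.
\end{pf}

\subsection{Enlarging the symmetry}

The next lemma leaves the STGC unchanged. It replaces $X$ by a graph in
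which a shorter shift along the code is an automorphism.

\begin{lem}\label{lem:root}
Let a lifted code have type $(N,r)$ and defect $\eta$. If $\gcd(M,N)=1$
and $2M\mid r$, then there is a lifted code with the same length and the
same $|F|$, of type $(MN,r/M)$ and defect at most $M\eta$.
\end{lem}

\begin{pf}
Let $X'$ consist of the tuples $y=(y_i)_{i\in\Z_M}$ of vertices of $X$,
two tuples being adjacent when they are adjacent in every entry. Put
\[
 w'(y)=w(y_0),\qquad (E_1y)_i=Ey_{i+1},\qquad
 c'_j=(c_{j+iq/M})_{i\in\Z_M}.
\]
Let $F'$ consist of the constant tuples with entry in $F$. Then
$E_1^{MN}=1$, and $E_1$ shifts the cycle $(c'_j)$ by $(M+N)r/M$. Since
$\gcd(M+N,MN)=1$, some generator $E'$ of $\langle E_1\rangle$ shifts it
by $r/M$. The map that applies $E$ to every entry is a power of $E'$,
which gives (i). Conditions (ii) and (iii) are immediate.

The entries of $c'_j$ have equal parity, because $q/M$ is even. Suppose
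that all $M$ entries of an edge of the new cycle are good for $\kappa$.
Running through their $M$ paths simultaneously gives a complete path in
$X'$ that visits $(f,\ldots,f)$ at position $\kappa(f)$. So the
proportion of edges that are not good grows by a factor of at most~$M$.
\end{pf}

\subsection{Cartesian powers}

On tuples of vertices of $C$, the map $\Sigma$ below acts like the
nonbinary complemented cycling register used by Etzion~\cite{E}. The
main task is to reach the tuples that have entries in $F$.

\begin{prop}\label{prop:power}
Let a lifted code of length $b$, type $(N,r)$ and defect $\eta$ have
$r\ge6$, and suppose that some edge is good for some schedule. Let
$\ell\ge3$ be an integer whose prime factors all divide $N$. Then there
is a lifted code of length $\ell b$ in the Cartesian power $X^\ell$,
with $w$ applied entrywise, in which $N$ and $F$ are replaced by
$\ell N$ and $F^\ell$. Its defect is at most $5\ell\eta$.
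\end{prop}

\begin{pf}
An edge of $X^\ell$ changes one entry along an edge of $X$. Put
\[
 \Sigma(y_1,\ldots,y_\ell)=(y_2,\ldots,y_\ell,Ey_1),\qquad
 w'(y)=(w(y_1),\ldots,w(y_\ell)).
\]
The map $\Sigma^\ell$ applies $E$ to every entry, so
$\Sigma^{\ell N}=1$. Condition (i) holds because
$w(y_i)_j=w'(\Sigma^{\ell h_j+i-1}y)_0$. Distinct words of $w'(F^\ell)$
are at distance at least three. It remains to construct the cycle and
bound the defect. Below, \emph{images} and \emph{orbits} are taken under
$\langle\Sigma\rangle$.

\emph{Step 1: cells.} Number $C$ so that the good edge is $c_0c_1$, and
let $L=(x_1,x_2,\ldots)$ be its complete path. Call
$d_i=\{c_{2i},c_{2i+1}\}$ a \emph{domino} of \emph{class} $i$ modulo
$r/2$. The map $E$ preserves classes, and the classes $-1,0,1$ are
distinct. The path $L$ starts with the two vertices of $d_0$ and
contains $F$.

Let $Z=(C\cup F)^\ell\setminus F^\ell$. A \emph{cell} of dimension
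$j\ge1$ is a product of $j$ dominoes and $\ell-j$ single vertices of
$F$, in any order. It is a copy of $Q_j$, and the cells partition $Z$.
Replacing the dominoes of a cell by $C$ gives the \emph{torus} that
contains it. Two cells of a torus are adjacent if one arises from the
other by moving one factor to the next domino. They then have matched
facets as in Lemma~\ref{lem:tree}.

Every element of prime order in $\langle\Sigma\rangle$ is a power of
$\Sigma^\ell$, since the prime factors of $\ell$ divide $N$. Such an
element moves every cell. Thus $\langle\Sigma\rangle$ permutes the cells
freely.

\emph{Step 2: sheets and bridges.} Let $I=\{c_0,\ldots,c_{r-1}\}$. A
\emph{sheet} is a set
\[
 I\times(C\cup F)\times\{f_3\}\times\cdots\times\{f_\ell\}
 \qquad(f_3,\ldots,f_\ell\in F).
\]
Since $\ell\ge3$, the $\ell N$ images of all the sheets are pairwise
disjoint. They cover exactly the tori of dimension one and those tori of
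dimension two whose factors $C$ are cyclically consecutive. From now on,
``torus'' refers to the other tori.

A \emph{bridge} is a set $K\times(C\cup F)$ with
\[
 K=d_\alpha\times K_2\times\cdots\times K_{\ell-1}.
\]
Here each $K_i$ is $d_0$ or a single vertex of $F$, the number $j$ of
dominoes in $K$ is at least two, and $\alpha=(-1)^j$. Its \emph{inner
cells} are the cells $K\times d_i$, its \emph{top} is $K\times d_0$, and
its \emph{feet} are the cells $K\times\{f\}$ with $f\in F$. We use the
same terms for images of bridges. The \emph{direction} of such an image
is the position of the factor $C\cup F$.

The $\ell N$ images of all the bridges are pairwise disjoint. To see
this, read the classes of the dominoes of a cell cyclically. An inner
cell gives $(\alpha,0,\ldots,0,*)$ with $j+1$ terms, the last being
arbitrary, and a foot gives $(\alpha,0,\ldots,0)$ with $j$ terms. The
sign $\alpha=(-1)^j$ distinguishes inner cells from feet of the same
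dimension. In either case, exactly one domino of class $\alpha$ is
followed by one of class $0$. So the cell determines the direction, and
hence the image that contains it. The direction and this domino then
determine the power of $\Sigma$.

In every sheet, replace the factor $C\cup F$ by $L$, and change the
images accordingly. A bridge can meet the images of the sheets only in
feet $d_1\times d_0\times\{f_3\}\times\cdots\times\{f_\ell\}$. These
remain present, because $d_1\subset I$ and $d_0\subset L$. We can
therefore go on to replace $C\cup F$ by $L$ in every bridge, again
changing the images accordingly. Call the resulting set $Z'$.

Both $C\cup F$ and $L$ are complete. So $w'$ maps each new set
bijectively onto the same words as the set it replaces. Hence $w'$ maps
$Z'\cup F^\ell$ bijectively onto $\F_2^{\ell b}$, and
$\langle\Sigma\rangle$ acts freely on $Z'$.

A new bridge $K\times L$ keeps its top and its feet. The rest of it
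consists of \emph{spans} $K\times J$, where $J$ is a maximal subpath of
$L$ avoiding $d_0\cup F$. Every such $J$ that is followed by a vertex of
$F$ has at least two vertices. This holds because schedules start at $5$
and the words of $w(F)$ are at distance at least three. The set $Z'$ is
the disjoint union of the images of the new sheets, the images of the
spans, and the remaining cells of the tori.

\emph{Step 3: trees of cells.} For each orbit of tori we choose a
spanning tree on the orbits of its remaining cells. We require that
every foot have at least two unused facets.

Consider a torus of dimension $j\ge3$. Call a domino \emph{outer} if its
class is neither $0$ nor $(-1)^{j-1}$. Every other domino is next to an
outer one. The \emph{rank} of a cell is its number of outer factors. An
inner cell can have an outer factor only in the direction of its bridge.
So all cells of rank at least two remain. They form a connected set:
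keeping two outer factors fixed, we can make all factors outer, and then
move them one at a time to any other outer dominoes.

Every cell of rank one is adjacent to a cell of rank two. Given a
remaining cell of rank zero, move one factor to the adjacent outer
domino. If the cell is a top, avoid the direction of its bridge. The new
cell is not an inner cell, since its bridge would have the chosen
direction and would also contain the original cell. So the new cell
remains.

Take a spanning tree on the orbits of rank at least two, and attach
every other orbit to one of the next higher rank. A foot has rank one
and at most two neighbours of rank zero. It therefore uses at most
$3\le2j-2$ facets.

A torus of dimension two has lost no cells. Its cells with a factor of
class other than $0$ and $1$ form a connected set. All other cells,
including the feet, can be attached to this set as leaves.

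Finally, divide each new sheet into the squares
$d_i\times\{x_{2a-1},x_{2a}\}$, where the constant entries are omitted.
These form a rectangular grid with both sides at least two, and exactly
one of them is a foot. Choose a spanning tree in which that square is a
leaf.

\emph{Step 4: the cycle.} Lift each tree to a tree of cubes in $X^\ell$.
For each tree except that of $C^\ell$, Lemma~\ref{lem:tree} gives a
cycle.

In the torus $C^\ell$, choose an outer domino $d_a$ and put
$z_i=(c_{2a},\ldots,c_{2a},c_{2a+i})$. Then $z_r=\Sigma z_0$. The edges
$z_{2i}z_{2i+1}$, $0\le i<r/2$, lie in a path of cells of rank at least
two. These cells belong to distinct orbits, as their classes show.
Choose the tree to contain this path, and delete the edges of the path
from the tree. By Lemma~\ref{lem:tree}, each component gives a cycle
through its edge $z_{2i}z_{2i+1}$. Replace this edge by the rest of the
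cycle. We obtain a path $\Pi$ from $z_0$ to $z_{r-1}$.

Transport the reserved edges back to the bridges by powers of $\Sigma$.
Each foot has two of them; assign one to each side of the foot along
$L$. Each top has one in the facet $K\times\{x_2\}$, which is unused
because the other inner cells were removed.

A span $K\times J$ thus has a reserved edge just before it and, if a
foot follows, another just after it. By Lemma~\ref{lem:cube}(b), choose
a Hamilton cycle of $K$ through the projections of these edges. Copy it
to every layer of the span, and switch consecutive layers alternately at
two other edges. This gives a cycle through the span that can be
switched with each of its reserved edges, independently.

The path $\Pi$ and all these cycles together contain exactly one vertex
from each orbit in $Z'$. Along a bridge, the available switches link the
top to all spans and feet. Every sheet contains a foot whose top lies in
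a torus of dimension three. Every torus of dimension $j<\ell$ has an
image whose first factor is $C$ and whose last factor is not. This image
contains a foot whose top lies in a torus of dimension $j+1$. By
downward induction on the dimension, all cycles are linked to $\Pi$.

Follow a spanning tree of these links outwards from $\Pi$. At each link,
replace the next cycle by the appropriate image and insert it by a
switch. No reserved edge is used twice. The result is a path from $z_0$
to $z_{r-1}$ with exactly one vertex from each orbit in $Z'$. It has an
even number of vertices, since its ends have opposite parity. As
$z_{r-1}$ is adjacent to $\Sigma z_0$, its successive images form the
required cycle $C'$.

\emph{Step 5: the defect.} Fix a schedule that attains $\varepsilon$,
and put $\varphi=|F|/q$. The length of $C'$ is
$q'=2^{\ell b}-|F|^\ell\ge q2^{(\ell-1)b}$, so $|F|^\ell/q'\le\varphi$.

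Call a vertex of $C'$ \emph{typical} if it lies in a remaining cell of
$C^\ell$ and each of its entries lies on two good edges of $C$. At most
$\ell|F|2^{(\ell-1)b}\le\ell\varphi q'$ vertices of $Z$ lie outside
$C^\ell$. Only one bridge meets $C^\ell$, and its images remove at most
$\ell N2^{\ell-1}q\le\ell q^{\ell-1}\le\ell\varphi q'$ vertices. At most
$2\ell\varepsilon q'$ vertices of $C^\ell$ have an entry on an edge that
is not good. So at most $2\ell\eta q'$ vertices of $C'$ are not typical,
and at most $4\ell\eta q'$ edges of $C'$ meet them. It suffices to show
that all other edges of $C'$ are good for a common schedule.

Let $yy'$ be such an edge, with $y$ odd. By construction it changes one
entry along an edge of $C$. Thus it lies in a product of $\ell$ good
edges. The product of their complete paths is a complete set in
$X^\ell$. Identify it with the grid $\{1,\ldots,2^b\}^\ell$. The
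parities of its points and the positions of the elements of $F^\ell$ do
not depend on $yy'$.

Divide this grid into cubes of side two. Order them along a fixed
Hamilton path of the coarser grid, starting with $\{1,2\}^\ell$. In
every cube after the first, fix an even exit vertex, lying on the facet
towards the next cube if there is one. By Lemma~\ref{lem:cube}(a), we
can traverse the first cube starting with $y,y'$ and ending on the facet
towards the second. Here $\ell\ge3$ ensures that this facet has an even
vertex other than $y'$. Traverse each later cube from its entry to its
exit by Havel's theorem.

From the third cube on, the route can be chosen independently of $yy'$.
The first two cubes lie in $\{1,\ldots,4\}^\ell$ and so miss $F^\ell$.
Hence all these complete paths follow one schedule.
\end{pf}

\section{Optimal codes and examples}\label{sec:optimal}

\subsection{Prime power lengths}

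\begin{thm}\label{thm:primepower}
For every odd prime $p$ and every $a\ge1$,
\[
 P(p^a)=2^{p^a}-2^{p^{a-1}}.
\]
\end{thm}

\begin{pf}
The upper bound is Proposition~\ref{prop:upper}. At length $3$, the
$T$-orbit of zero attains it. For $p\ge5$, start with
Lemma~\ref{lem:prime}. For $p=3$, start with the code of length $9$ and
period $504$ that Etzion and Paterson~\cite{EP} built from the $56$
aperiodic necklaces. It is a lifted code in $Q_9$ of type $(9,56)$,
where $E$ is a rotation and $F$ consists of the eight words fixed by
$R^3$.

Apply Proposition~\ref{prop:power} repeatedly with $\ell=p$. At each
stage $X=Q_b$, $w$ is the identity, $N=b$, $|F|=2^{b/p}$ and $r\ge6$.
Every Hamilton path of $Q_b$ is then complete. Each vertex has at most
one neighbour in $F$, so any edge of $C$ lies in a $4$-cycle that misses
$F$. A Hamilton path that begins by running through this $4$-cycle shows
that the edge is good for some schedule.
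\end{pf}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $p\ge7$ be prime, and let $3\le k<p$, where $k$ is neither a power
of two nor twice a prime. Let $k'$ be the largest odd divisor of $k$,
and suppose that
\begin{equation}\label{eq:condition}
 2^{k'(p-1)}\equiv1\pmod{k'}.
\end{equation}
Then there is an STGC of length $kp$ and period $2^{kp}-2^k$. If also
$2^{k-1}<kp$, then
\[
 P(kp)=2^{kp}-2^k.
\]
For odd $k$, condition \eqref{eq:condition} is necessary for a code of
this period to exist.
\end{thm}

\begin{pf}
Optimality and necessity follow from Proposition~\ref{prop:div}. For the
construction, list the prime factors of $k'$ with multiplicity in
nondecreasing order. If $4\mid k$, append $k/k'$ to the list. If
$k=2k'$, double the last term. This gives $k=\ell_1\cdots\ell_s$, where
all $\ell_i\ge3$, the factor $\ell_1$ is an odd prime, and only $\ell_s$
can be even.

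Start with Lemma~\ref{lem:prime}, and put $\eta_0=1/(2^{p-1}-1)$. Let
$m=\ell_1\cdots\ell_{i-1}$, and suppose that we have a lifted code of
length $mp$ with
\[
 |F|=2^m,\qquad N\mid m^2p,\qquad \eta\le m^4\eta_0.
\]
Its cycle has length $q=2^m(2^{m(p-1)}-1)$, and $N$ is odd. Let $M$ be
the product of the primes that divide $\ell_i$ but not $N$.

If an odd prime $\lambda$ divides $\ell_i$, then the order of $2$ modulo
$\lambda$ divides both $k'(p-1)$ and $\lambda-1$. All prime factors of
$k'/m$ are at least $\lambda$, so this order divides $m(p-1)$. Hence
$\lambda\mid q$. If $\ell_i$ is even, then $m\ge3$ and $8\mid q$. Thus
$2M\mid r$, and Lemma~\ref{lem:root} gives a lifted code of type
$(MN,r/M)$. Its defect is at most
\[
 \ell_im^4\eta_0\le\frac{k^4\eta_0}{27}
 \le\frac{(p-1)^4}{27(2^{p-1}-1)}<1,
\]
so it has a good edge.

We also have $r/M\ge6$. For $m=1$, this number is twice the odd integer
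$(2^{p-1}-1)/(p\ell_1)$, which exceeds $1$ because $2^{p-1}-1>p^2$. For
$m\ge3$, it is at least $2^{3p-1}/p^4$.

Apply Proposition~\ref{prop:power} with $\ell=\ell_i$. Since
$5\ell_i^2\le\ell_i^4$, the three conditions hold with $m\ell_i$ in
place of $m$. After $s$ steps we have a lifted code of length $kp$ with
$|F|=2^k$.
\end{pf}

For each $k$, condition \eqref{eq:condition} holds for infinitely many
primes $p$, by Dirichlet's theorem. It holds for all odd $p$ when $k'$
is a power of three. The cases $k=3$ and $k=18$ give the formulas in the
introduction, and $k=12$ gives $P(12p)=2^{12p}-2^{12}$ for all primes
$p>170$.

\subsection{Examples}

\begin{ex}\normalfont
Let $p=7$ and $k=3$. Lemma~\ref{lem:prime} gives type $(7,18)$,
Lemma~\ref{lem:root} gives type $(21,6)$, and
Proposition~\ref{prop:power} gives type $(63,33288)$. The resulting STGC
has length $21$ and period $2^{21}-8$. Its heads form seven groups of
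three, at the positions
\[
 33288\,(9j+i)\qquad(0\le j<7,\ 0\le i<3).
\]
With evenly spaced heads, the period is at most $W(21)=2^{21}-134$.
\end{ex}

Table~\ref{tab:missing} compares the constructions with the bounds of
Propositions~\ref{prop:div}, \ref{prop:evenbound} and~\ref{prop:upper}.

\begin{table}[htbp]
\centering
\caption{The number $2^n-P$ of omitted words.}
\label{tab:missing}
\begin{tabular}{rrrrc}
\toprule
 & \multicolumn{2}{c}{Lower bound} & & \\
\cmidrule(lr){2-3}
$n$ & Any heads & Evenly spaced & Attained & Theorem\\
\midrule
12 & 16 & 40 & 40 & \ref{thm:even}\\
18 & 28 & 100 & 100 & \ref{thm:even}\\
21 & 8 & 134 & 8 & \ref{thm:main}\\
27 & 512 & 512 & 512 & \ref{thm:primepower}\\
30 & 4 & 1,084 & 1,084 & \ref{thm:even}\\
33 & 8 & 2,054 & 8 & \ref{thm:main}\\
65 & 32 & 8,222 & 32 & \ref{thm:main}\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion and open problems}\label{sec:conclusion}

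We have determined the maximum period with evenly spaced heads at every
even length. Without any restriction on the heads, we have determined it
at all odd prime powers and at the lengths $kp$ of
Theorem~\ref{thm:main} with $2^{k-1}<kp$. The latter include $2m$ for
infinitely many odd composite $m$. Neither of the two natural formulas
for $P(n)$ holds in general. The largest multiple of $2n$ below $2^n$ is
too large at $n=27$, and the number of words in full orbits is too small
at $n=21$.

The value of $P(n)$ for general $n$ remains open.
Proposition~\ref{prop:power} needs at least three factors, which is why
Theorem~\ref{thm:main} excludes $k=6$. Is $P(6p)=2^{6p}-64$ for all
primes $p\ge7$? For every odd prime $p$, Theorem~\ref{thm:even} leaves
only two possible values of $P(4p)$, namely $2^{4p}-16-8p$ and
$2^{4p}-16$. A code attaining the larger value would need unevenly
spaced heads, and we do not know whether one exists.

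\end{document}
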